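\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\edge}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{strategy}[thm]{Strategy}
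\numberwithin{equation}{section}

\title[The prime ideal of $\Mbar_{0,n}$]{The prime ideal of $\Mbar_{0,n}$ and the conjectures of Monin and Rana}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit minimal generators, over any field, for the prime ideal of $\Mbar_{0,n}$ in the Keel--Tevelev embedding into $\PP^1\times\cdots\times\PP^{n-3}$, and show that all of its initial ideals are squarefree and Cohen--Macaulay. This completes the proof of a conjecture of Monin and Rana, whose scheme-theoretic part is due to Gillespie, Griffin and Levinson. We also find exactly the positive multidegrees in which the Monin--Rana cubics generate the ideal, and we settle a conjecture of Martin on slope varieties.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\Mbar_{0,n+3}$ of stable rational curves with $n+3$ marked points is a smooth projective variety of dimension $n$. By iterating a morphism of Kapranov \cite{Ka}, Keel and Tevelev \cite{KT} constructed a closed embedding
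\[
\Omega_n:\Mbar_{0,n+3}\hookrightarrow \PP^1\times\PP^2\times\cdots\times\PP^n,
\]
which becomes the log canonical embedding when followed by the Segre map. We write $R_n$ for the multihomogeneous coordinate ring of the product and $P_n\subset R_n$ for the prime ideal of the image.

Monin and Rana \cite{MR} found $\binom{n+2}{4}$ cubics in $P_n$. Let $I_n$ be the ideal they generate. On the basis of computations for $n+3\le 8$, Monin and Rana made a conjecture in four parts \cite[Conjecture 1.2]{MR}:
\begin{itemize}
\item[(A)] $P_n$ is the saturation of $I_n$, so the cubics define $\Mbar_{0,n+3}$ as a scheme.
\item[(B)] $P_n$ is minimally generated by $\binom{n+2}{d+1}$ polynomials of degree $d$, for $d=3,\dots,n+1$.
\item[(C)] $P_n$ has degree $(2n-1)!!$.
\item[(D)] The lexicographic initial ideals of $P_n$ are squarefree and Cohen--Macaulay.
\end{itemize}
Cavalieri, Gillespie and Monin \cite{CGM} proved (C), and Gillespie, Griffin and Levinson \cite{GGL} proved (A). Part (A) says that $I_n$ and $P_n$ agree in all sufficiently large multidegrees, but the two ideals already differ for $n=3$. To our knowledge, (B) and (D) have remained open beyond the computed cases.

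\begin{example}\label{ex:six}
Let $[x_b:x_c]$, $[y_b:y_c:y_1]$, $[z_b:z_c:z_1:z_2]$ be coordinates on $\PP^1\times\PP^2\times\PP^3$. The ideal $P_3$ of $\Mbar_{0,6}$ is minimally generated by the five Monin--Rana cubics together with the quartic
\[
z_c(x_c-x_b)(y_1-y_b)(z_2-z_b)-(z_c-z_b)\,x_c\,y_1z_2 .
\]
\end{example}

We determine $P_n$ for all $n$. Let $A$ be the ordered set $\{b<c<1<\cdots<n\}$, and denote the coordinates on $\PP^j$ by $x_{ij}$, for $i\in A$ with $i<j$. To a subset $V=\{v_0<v_1<\cdots<v_d\}$ of $A$ we attach the polynomial
\begin{equation}\label{eq:F}
F_V=x_{v_1v_d}\prod_{s=2}^{d}\bigl(x_{v_{s-1}v_s}-x_{v_0v_s}\bigr)-\bigl(x_{v_1v_d}-x_{v_0v_d}\bigr)\prod_{s=2}^{d}x_{v_{s-1}v_s}
\end{equation}
of degree $d$. The polynomials with $|V|=4$ are the Monin--Rana cubics.

\begin{thm}\label{thm:main}
Over any field, the polynomials $F_V$, for $V\subseteq A$ with $|V|\ge 4$, form a minimal generating set of $P_n$.
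\end{thm}

This proves (B). The multidegrees of these generators are the ones predicted in \cite[Section 4]{MR}, where quartic equations were also written down. The next theorem proves (D) for every term order and refines (C). In it, $\omega_j$ is the pullback of the hyperplane class of $\PP^j$.

\begin{thm}\label{thm:ring}
The following hold over any field.
\begin{enumerate}
\item For every term order, $\ini(P_n)$ is squarefree and $R_n/\ini(P_n)$ is Cohen--Macaulay.
\item The ring $R_n/P_n$ is normal and Cohen--Macaulay. It equals $\bigoplus_{\dd\ge0}H^0\bigl(\Mbar_{0,n+3},\sum_j d_j\omega_j\bigr)$.
\item Its Hilbert series is $\bigl(\sum_k h_kt^k\bigr)/(1-t)^{2n}$, where $h_k$ is the number of perfect matchings of $\{1,\dots,2n\}$ having exactly $k$ pairs not of the form $\{i,i+1\}$.
\end{enumerate}
\end{thm}

From Theorem \ref{thm:main} we deduce a sharp effective form of (A).

\begin{thm}\label{thm:cubics}
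Let $\dd=(d_1,\dots,d_n)$ have positive entries. Then $(I_n)_\dd=(P_n)_\dd$ if and only if there is no $j$ with $2\le j<n$ and $d_j=1<d_{j+1}$.
\end{thm}

In particular the two ideals agree in every degree $\dd\ge(2,\dots,2)$. This gives a new proof of the theorem of \cite{GGL}. It also proves \cite[Conjecture 1.4]{MR}, which asserts equality in degree $(2,\dots,2)$ and was established there for $n+3\le 6$.

The Hilbert series comes from a degeneration of Martin's slope variety \cite{Mar}, which records the slopes of the lines joining $n+2$ points in the plane. Martin conjectured that its ideal is generated by the cubics attached to the four-element subsets, and verified this by computer for up to nine points. Our method decides this question as well.

\begin{thm}\label{thm:slope}
For five or more points, the ideal of the slope variety is generated by these cubics if and only if the characteristic of the field is not $2$.
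\end{thm}

The proof of Theorem \ref{thm:main} has two steps. First we observe that, with one marked point at infinity, the coordinates on the cone over $\Mbar_{0,n+3}$ are ratios of \emph{linear} forms. This places $P_n$ within the theory of multiview ideals \cite{Li,CDG} and yields a large determinantal generating set (Section \ref{sec:det}). We then reduce the determinants to ones indexed by cycles, and show by row operations that a single cycle on each vertex set suffices (Section \ref{sec:gens}). Theorem \ref{thm:cubics} is proved in Section \ref{sec:cubics}, where we also show that a Gr\"obner basis variant of (B) fails. Section \ref{sec:slope} treats the slope variety.

\section{Background and Notation}

Our statements are unaffected by extending the ground field $\kk$, so we assume that it is algebraically closed. Its characteristic is arbitrary.

\subsection{The embedding \texorpdfstring{$\Omega_n$}{Omega-n}}

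As in \cite{GGL}, the marked points are labeled by $a<b<c<1<\cdots<n$, so that $A$ consists of all labels except $a$. The $j$-th component of $\Omega_n$ forgets the points after $j$ and then applies the linear system $|\psi_j|$. This gives an embedding in any characteristic, because the log canonical bundle of a stable rational curve is very ample. On a smooth curve with marked points $p_a,p_b,\dots,p_n$, the $j$-th component is
\[
\Bigl[\frac{p_a-p_b}{p_j-p_b}:\frac{p_a-p_c}{p_j-p_c}:\cdots:\frac{p_a-p_{j-1}}{p_j-p_{j-1}}\Bigr];
\]
see \cite[Section 3]{MR}. If $p_a=\infty$, these coordinates are proportional to $1/(p_j-p_i)$.

We grade $R_n=\kk[x_{ij}]$ by $\deg x_{ij}=\ee_j\in\ZZ^n$, and call the variables of degree $\ee_j$ \textbf{block $j$}. By the above, $P_n$ is the kernel of
\begin{equation}\label{eq:phi}
\varphi:R_n\to\kk(p_i,t_j),\qquad x_{ij}\mapsto \frac{t_j}{p_j-p_i},
\end{equation}
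where the $p_i$ ($i\in A$) and $t_j$ ($1\le j\le n$) are indeterminates. We have $\dim R_n/P_n=2n$, and $P_k=P_n\cap R_k$ for $k\le n$.

For $V\subseteq A$, let $L_V$ be the span of the differences $p_u-p_v$ with $u,v\in V$. The determinant of $|V|-1$ linear forms in $L_V$ with polynomial coefficients is always taken in the basis $(p_u-p_{\min V})_{u\ne\min V}$.

\subsection{The Monin--Rana equations}

Let $u<v<j<k$ be elements of $A$, and abbreviate $y_i=x_{ik}$. The Monin--Rana cubic for these indices is
\begin{equation}\label{eq:cubic}
\det\begin{pmatrix} x_{uj}(y_u-y_j)&x_{vj}(y_v-y_j)\\ y_u&y_v\end{pmatrix}
=y_j(x_{vj}y_u-x_{uj}y_v)+(x_{uj}-x_{vj})y_uy_v .
\end{equation}
Expanding \eqref{eq:F} shows that this is $F_{\{u,v,j,k\}}$. In general
\begin{equation}\label{eq:deg}
\deg F_V=\ee_{v_2}+\cdots+\ee_{v_{d-1}}+2\ee_{v_d}.
\end{equation}
Formula \eqref{eq:F} also makes sense for $|V|=3$, where it gives $F_V=0$.

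\subsection{The slope variety}\label{sec:slopebackground}

Let $R_n'=R_n[x_{bc}]$ and put $x_{ji}=x_{ij}$, so that $R_n'$ has one variable for each edge of the complete graph on $A$. The ideal $Q_n$ of the \textbf{slope variety} of $n+2$ points is the kernel of the map on $R'_n$ given by $x_{ij}\mapsto (t_j-t_i)/(p_j-p_i)$. For distinct $u,v,w\in A$, set
\[
\ell_{uvw}=x_{uv}(p_v-p_u)+x_{vw}(p_w-p_v)+x_{wu}(p_u-p_w).
\]
This is alternating in $u,v,w$. For distinct $v,u_1,\dots,u_m$ with $m\ge3$, the \textbf{wheel polynomial} $\tau(v;u_1,\dots,u_m)$ is the determinant of $\ell_{vu_1u_2},\ell_{vu_2u_3},\dots,\ell_{vu_mu_1}$. When $m=3$ it is a signed sum of the monomials of the twelve Hamiltonian paths on the four vertices, and up to sign it depends only on the vertex set \cite[Section 2]{Mar}. These are the cubics of Theorem \ref{thm:slope}.

\begin{thm}[{\cite[Theorem 1.1]{Mar}}]\label{thm:martin}
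The wheel polynomials generate $Q_n$. The ring $R_n'/Q_n$ has dimension $2n+1$ and Hilbert series $\bigl(\sum_k h_kt^k\bigr)/(1-t)^{2n+1}$, with $h_k$ as in Theorem \ref{thm:ring}.
\end{thm}

\section{Determinantal equations}\label{sec:det}

In this section we prove parts (1) and (2) of Theorem \ref{thm:ring} and find a first set of generators for $P_n$.

\subsection{Ratios of linear forms}

Let $W$ be a finite-dimensional vector space and $K$ the fraction field of its symmetric algebra. For each $e$ in a finite set $E$, fix linearly independent $f_e,g_e\in W$. Let $R=\kk[x_e:e\in E]$, and let $P$ be the kernel of the map $R\to K$ sending $x_e$ to $\xi_e=f_e/g_e$. Put
\[
\lambda_e=x_eg_e-f_e\in R\otimes W.
\]
For nonempty $C\subseteq E$, let $W_C$ be the span of the $f_e$ and $g_e$ with $e\in C$. If $\dim W_C=|C|$, let $D_C\in R$ be the determinant of $(\lambda_e)_{e\in C}$ in a basis of $W_C$.

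The next proposition is essentially known. It follows from the work of Li \cite{Li} and of Conca, De Negri and Gorla \cite{CDG} on multiview ideals, together with Brion's theorem on multiplicity-free varieties \cite{Br}. We include a direct proof. The device of passing to the closure in $(\PP^1)^E$ is taken from Ardila and Boocher \cite{AB}; see also \cite{HL}.

\begin{prop}\label{prop:ratios}
The nonzero $D_C$ form a Gr\"obner basis of $P$ for every term order. Every initial ideal of $P$ is squarefree and Cohen--Macaulay, and $R/P$ is normal and Cohen--Macaulay.
\end{prop}

\begin{proof}
Let $\bar\lambda_e\in K\otimes W$ be the image of $\lambda_e$. The multiplication map $\ev:K\otimes W\to K$ kills every $\bar\lambda_e$ but no $g_e$. So the $\bar\lambda_e$ with $e\in C$ do not span $K\otimes W_C$, and hence $D_C\in P$. Under the identification $K\otimes W=\Omega_{K/\kk}$ we have $\bar\lambda_e=-g_e\,d\xi_e$. Let $\mathcal M$ be the matroid on $E$ represented by these vectors, $r$ its rank, and $\beta$ its number of bases.

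\textbf{Step 1: Circuits.} Let $C$ be a circuit, with relation $\sum_{e\in C}\alpha_e\bar\lambda_e=0$ and all $\alpha_e\in K^\times$. Let $H$ be the span of these $\bar\lambda_e$, so $\dim H=|C|-1$. The $K$-linear map
\[
K^C\to (K\otimes W_C)/H,\qquad (\eta_e)\mapsto\textstyle\sum_e\alpha_e\eta_e\otimes g_e,
\]
is onto, since $1\otimes f_e\equiv\xi_e\otimes g_e$ modulo $H$. Applying a $\kk$-derivation $\partial$ of $K$ to the relation shows that this map kills $(\partial\xi_e)_{e\in C}$. These vectors fill a hyperplane of $K^C$, because the $d\xi_e$ span a space of dimension $|C|-1$. Thus $H$ has codimension at most one in $K\otimes W_C$. It is therefore the kernel of $\ev$ on that space, and $\dim W_C=|C|$.

For $e\in C$, the $\bar\lambda_{e'}$ with $e'\in C\setminus e$ form a basis of $H$, and $g_e\notin H$. Hence
\begin{equation}\label{eq:linear}
D_C=x_eG+G',\qquad G,G'\in\kk[x_{e'}:e'\in C\setminus e],\quad G\notin P.
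\end{equation}
By the Jacobian criterion, an independent set of $\mathcal M$ indexes algebraically independent $\xi_e$. With \eqref{eq:linear}, this shows that $X=\Spec R/P$ has dimension $r$ and projects birationally to $\mathbb A^B$ for every basis $B$, and that dependent sets are algebraically dependent.

\textbf{Step 2: Initial ideals.} Let $\widetilde P\subset\widetilde R=\kk[x_e,z_e:e\in E]$ be the $\ZZ^E$-graded prime ideal of the closure of $X$ in $(\PP^1)^E$. Then $\dim\widetilde R/\widetilde P=|E|+r$. The multiplicity of $\widetilde R/\widetilde P$ in the standard grading is the sum of the multidegrees of this closure \cite{vdW}. These are the degrees of its projections to products of $r$ factors, so the sum is $\beta$.

Extend a given term order to $\widetilde R$ by comparing $x$-parts first and then $z$-parts. Let $M\subseteq\ini(\widetilde P)$ be generated by the initial monomials of $\det(x_eg_e-z_ef_e)_{e\in C}$, for all circuits $C$. Each of these monomials is a product of one of $x_e,z_e$ for each $e\in C$. So the quotient of $\widetilde R/M$ by the $|E|$ linear forms $x_e-z_e$ is the Stanley--Reisner ring of the independence complex of $\mathcal M$. This ring is Cohen--Macaulay of dimension $r$ and multiplicity $\beta$ \cite[Section III.3]{St}. Dividing by $r$ further general linear forms leaves a ring of length $\beta$.

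Since $\dim\widetilde R/M\ge|E|+r$, equality holds and these $|E|+r$ forms are a system of parameters. Writing $\deg$ for multiplicity, we obtain
\[
\beta\ \ge\ \deg \widetilde R/M\ \ge\ \deg\widetilde R/\ini(\widetilde P)=\beta .
\]
Equality of length and multiplicity shows that $\widetilde R/M$ is Cohen--Macaulay \cite[Section 4.7]{BH}. Its submodule $\ini(\widetilde P)/M$ has smaller dimension, and so vanishes. Thus $M=\ini(\widetilde P)$, and $\widetilde R/\widetilde P$ is Cohen--Macaulay too.

On $\ZZ^E$-homogeneous polynomials, setting all $z_e=1$ commutes with taking initial terms. So $\ini(P)$ is generated by the squarefree monomials $\ini(D_C)$. Inverting the $z_e$ turns $\widetilde R/M$ and $\widetilde R/\widetilde P$ into Laurent polynomial rings over $R/\ini(P)$ and $R/P$. Both are therefore Cohen--Macaulay.

\textbf{Step 3: Normality.} Let $Z\subset X$ be a prime divisor. Choose $r-1$ coordinates that are algebraically independent on $Z$, and extend them to a basis $B$. The image of $Z$ in $\mathbb A^B$ has codimension one. So $\mathcal O_{X,Z}$ dominates a discrete valuation ring with the same fraction field, and must equal it. Serre's criterion now shows that $X$ is normal.
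\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}(1) and (2)]
By \eqref{eq:phi}, Proposition \ref{prop:ratios} applies to $P_n$ with $f_{ij}=t_j$ and $g_{ij}=p_j-p_i$. It remains to identify the section ring. The total space $Y$ of $\bigoplus_j\mathcal O(-\omega_j)$ is a closed subvariety of $\Mbar_{0,n+3}\times\Spec R_n$. Its projection to $\Spec R_n/P_n$ is proper, and it is an isomorphism over the open set where every block is nonzero. By normality, $R_n/P_n=H^0(Y,\mathcal O_Y)$, which is the stated direct sum.
\end{proof}

\subsection{Eliminating the \texorpdfstring{$t_j$}{t-j}}

In our case $\lambda_{ij}=x_{ij}(p_j-p_i)-t_j$. Differences within a block do not involve $t_j$, which suggests the following definition.

\begin{definition}
For distinct $u,v<j$ in $A$, the linear form
\[
[j;u,v]=x_{uj}(p_j-p_u)-x_{vj}(p_j-p_v)
\]
is called a \textbf{row}, with \textbf{support} $\{j,u,v\}$. For $V\subseteq A$ with $|V|\ge2$, a \textbf{$V$-determinant} is the determinant of a list of $|V|-1$ rows whose supports lie in $V$.
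\end{definition}

With the convention $[j;u,u]=0$, rows satisfy
\begin{equation}\label{eq:cocycle}
[j;u,v]=-[j;v,u],\qquad [j;u,v]=[j;u,w]+[j;w,v]\quad(w<j).
\end{equation}

\begin{corollary}\label{cor:det}
The nonzero $V$-determinants, for $V\subseteq A$, form a Gr\"obner basis of $P_n$ for every term order. In particular they generate $P_n$.
\end{corollary}

\begin{proof}
After applying $\varphi$ to its entries, the matrix of a $V$-determinant kills the nonzero vector $(p_u-p_{\min V})_u$. So the determinant lies in $P_n$.

Now suppose $D_C\neq0$, and view $C$ as a set of edges on $A$. The space $W_C$ is the direct sum of the spaces $L_V$, for the vertex sets $V$ of the components of $C$, and of the lines $\kk t_j$, for the blocks $j$ that meet $C$. For each such $j$, choose one $\lambda_{vj}$ and subtract it from the other $\lambda_{uj}$. Expanding along the columns $t_j$ leaves a block diagonal matrix of rows, with one diagonal block for each $V$. These blocks are square because $D_C\ne0$. So $D_C$ is a scalar times a product of $V$-determinants, and Proposition \ref{prop:ratios} gives the result.
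\end{proof}

\section{Minimal generators}\label{sec:gens}

Fix $V\subseteq A$ with $|V|\ge4$. Let $N_V$ be the ideal generated by all $U$-determinants with $U\subsetneq V$, and write $\equiv$ for congruence modulo $N_V$. Determinants on at most three vertices vanish, since three vertices support only one row up to sign. By Corollary \ref{cor:det} and induction on $|V|$, generation comes down to the following.

\begin{strategy}\label{strat}
To prove that the $F_V$ generate $P_n$, we show that $F_V$ is a $V$-determinant up to sign, and that every $V$-determinant is congruent to an integer multiple of $F_V$.
\end{strategy}

We carry this out in the next three subsections, and prove minimality in the last.

\subsection{Reduction to cycles}

All of our congruences come from \eqref{eq:cocycle} and one observation.

\begin{lemma}\label{lem:vanish}
A $V$-determinant lies in $N_V$ in each of the following cases.
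\begin{enumerate}
\item Some $U\subsetneq V$ with $|U|\ge2$ contains the supports of at least $|U|-1$ of its rows.
\item Some $Z\subset V$ with $1\le|Z|\le|V|-2$ meets the supports of at most $|Z|$ of its rows.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), the exterior product of $|U|-1$ such rows is a $U$-determinant times a generator of $\bigwedge^{|U|-1}L_U$. In case (2), apply (1) to $U=V\setminus Z$.
\end{proof}

\begin{notation}
For $i<j$ and $v<j$ with $v\ne i$, the row of the edge $\{i,j\}$ with \textbf{base} $v$ is
\begin{equation}\label{eq:edge}
\edge{i,j}{v}=[j;i,v]=(x_{ij}-x_{vj})(p_j-p_v)-x_{ij}(p_i-p_v).
\end{equation}
We put $\edge{j,i}{v}=-\edge{i,j}{v}$. If $v=\min V$ and $\gamma$ is a cycle through all the vertices of $V\setminus v$, then $\Delta_\gamma$ denotes the $V$-determinant formed by the edges of $\gamma$ with base $v$. It is defined up to sign.
\end{notation}

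Write $V=\{v_0<\cdots<v_d\}$. For the \textbf{increasing cycle} $\gamma=(v_1,v_2,\dots,v_d)$, the matrix given by \eqref{eq:edge} is bidiagonal apart from one corner entry. Its determinant has two terms, and they give
\begin{equation}\label{eq:increasing}
\Delta_\gamma=\pm F_V .
\end{equation}

\begin{lemma}\label{lem:cycles}
Every $V$-determinant is congruent to an integer combination of the $\Delta_\gamma$.
\end{lemma}

\begin{proof}
Let $v=\min V$. Since $[j;u,w]=[j;u,v]-[j;w,v]$, we may assume by multilinearity that all rows are edges with base $v$, and that no edge is repeated. We then have $|V|-1$ edges on the $|V|-1$ vertices of $V\setminus v$, so they contain a cycle. If this cycle misses a vertex of $V\setminus v$, apply Lemma \ref{lem:vanish}(1) to its vertex set together with $v$.
\end{proof}

\subsection{Changing the base along a path}

The next lemma is the main tool for comparing cycles.

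\begin{lemma}[Change of base]\label{lem:base}
Let $v,v',u_1,\dots,u_{m+1}$ be distinct elements of $V$ such that $\max(u_s,u_{s+1})>\max(v,v')$ for $1\le s\le m$. Consider a $V$-determinant whose rows include a row $\rho$ with support $\{v,v',u_1\}$ and the rows $\edge{u_s,u_{s+1}}{v}$ for $1\le s\le m$. Assume that the supports of its other rows avoid $u_1,\dots,u_m$. Then replacing every $\edge{u_s,u_{s+1}}{v}$ by $\edge{u_s,u_{s+1}}{v'}$ does not change the determinant modulo $N_V$.
\end{lemma}

\begin{proof}
We make the replacements in the order $s=1,\dots,m$. By \eqref{eq:cocycle}, the $s$-th replacement changes the determinant by $\pm\Delta$, where $\Delta$ has $[h;v,v']$ in place of the $s$-th edge and $h=\max(u_s,u_{s+1})$.

\textbf{Case 1.} Suppose $h=u_s$. The set $U=\{v,v',u_1,\dots,u_s\}$ omits $u_{m+1}$. It contains the supports of $\rho$, of the $s-1$ rows already replaced, and of $[h;v,v']$. These are $|U|-1$ rows, so $\Delta\equiv0$ by Lemma \ref{lem:vanish}(1).

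\textbf{Case 2.} Suppose $h=u_{s+1}$. The set $Z=\{u_1,\dots,u_s\}$ meets only the supports of $\rho$ and of the $s-1$ rows already replaced. So $\Delta\equiv0$ by Lemma \ref{lem:vanish}(2).
\end{proof}

\begin{corollary}[Exchanging the ends of a path]\label{cor:flip}
Let $v,w,z,u_1,\dots,u_m$ be distinct elements of $V$, with $m\ge1$ and every $u_s>\max(v,w,z)$. Let $\Gamma(v;w,z)$ be a $V$-determinant with first rows
\[
\edge{w,u_1}{v},\ \edge{u_1,u_2}{v},\ \dots,\ \edge{u_m,z}{v},
\]
whose remaining rows are held fixed and avoid the $u_s$. Then $\Gamma(v;w,z)\equiv-\Gamma(v;z,w)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:base} with $v'=w$, $u_{m+1}=z$ and $\rho=\edge{w,u_1}{v}=-\edge{v,u_1}{w}$. This gives $\Gamma(v;w,z)\equiv-\Gamma(w;v,z)$. Starting from the other end of the path gives $\Gamma(v;w,z)\equiv-\Gamma(z;w,v)$. Both rules hold for every arrangement of $v,w,z$, so
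\[
\Gamma(v;w,z)\equiv-\Gamma(w;v,z)\equiv\Gamma(z;v,w)\equiv-\Gamma(v;z,w).\qedhere
\]
\end{proof}

\subsection{Comparing the cycles}

A \textbf{local minimum} of a cycle is a vertex smaller than both of its neighbors. Throughout this subsection $v=v_0=\min V$.

\begin{prop}[Several local minima]\label{prop:several}
If $\gamma$ has more than one local minimum, then $\Delta_\gamma\equiv0$.
\end{prop}

\begin{proof}
Let $w$ be a local minimum other than $v_1$, and let $j<j'$ be its neighbors. Walk along $\gamma$ starting with $u_1=w$ and $u_2=j'$, and stop at the next vertex $u_{m+1}$ smaller than $j$. The walk stops before it reaches $j$, because it would first have to pass through $v_1<w$. Thus $u_2,\dots,u_m>j$ and $m\ge2$.

Lemma \ref{lem:base} applies with $v'=j$ and $\rho=[j;w,v]$, so we may give the $m$ edges of the walk the base $j$. Now write
\[
\rho=[j;w,u_{m+1}]+[j;u_{m+1},v].
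\]
With the first summand in place of $\rho$, the set $\{j,u_1,\dots,u_{m+1}\}$, which omits $v$, contains the supports of $m+1$ rows. With the second, $w$ lies in the support of only one row. Both determinants lie in $N_V$ by Lemma \ref{lem:vanish}.
\end{proof}

\begin{prop}[One local minimum]\label{prop:one}
If $v_1$ is the only local minimum of $\gamma$, then $\Delta_\gamma\equiv\pm F_V$.
\end{prop}

\begin{proof}
Let $r$ be maximal such that $v_1,v_2,\dots,v_r$ is a path in $\gamma$. We have $r\ge2$, since $v_2$ has a smaller neighbor. We use descending induction on $r$, the case $r=d$ being \eqref{eq:increasing}.

Suppose $r<d$. The vertex $v_{r+1}$ has a smaller neighbor. It is not $v_r$, by maximality, and it is not an interior vertex of the path, so it is $v_1$. The rest of $\gamma$ is therefore a path $v_1,u_1,\dots,u_m,v_r$ with $u_1=v_{r+1}$ and all $u_s>v_r$. Corollary \ref{cor:flip}, with $w=v_1$ and $z=v_r$, gives $\Delta_\gamma\equiv\pm\Delta_{\gamma'}$ for
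\[
\gamma'=(v_1,\dots,v_r,u_1,\dots,u_m).
\]
This cycle again has only one local minimum, and it contains the path $v_1,\dots,v_{r+1}$.
\end{proof}

\begin{example}
For $V=\{b,c,1,2,3\}$ we have $N_V=I_3$, and there are three cycles. The cycle $(c,1,2,3)$ gives the quartic of Example \ref{ex:six}. The cycle $(c,1,3,2)$ gives the same quartic up to sign modulo $I_3$. The cycle $(c,2,1,3)$ has the two local minima $c$ and $1$, so its determinant lies in $I_3$.
\end{example}

\subsection{Minimality}

For $1\le j<k\le n$ and $G\in R_n$, define $\mu_{jk}(G)$ by taking the coefficient of $x_{jk}^1$ in $G$ and then substituting $x_{ik}\mapsto x_{ij}$ for all $i<j$. This map is linear over the variables outside block $k$. If $|U|\ge4$ and $j<k$ are the two largest elements of $U$, then \eqref{eq:F} gives directly
\begin{equation}\label{eq:mu}
\mu_{jk}(F_U)=F_{U\setminus k}.
\end{equation}
Recall that the right side is zero when $|U|=4$.

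\begin{prop}\label{prop:minimal}
No $F_V$ with $|V|\ge4$ lies in the ideal generated by the other $F_U$.
\end{prop}

\begin{proof}
Set to zero all variables having an index outside $V$. This fixes $F_V$, and by \eqref{eq:F} it kills every $F_U$ with $U\not\subseteq V$. So it suffices to rule out a multihomogeneous identity
\[
F_V=\sum_{U\subsetneq V,\ |U|\ge4}G_UF_U .
\]
We use induction on $|V|$. If $|V|=4$ the sum is empty, while $F_V\neq0$.

Otherwise, let $j<k$ be the two largest elements of $V$. By \eqref{eq:deg}, $F_V$ has degree one in block $j$, so no term has $\max U=j$. If $\max U<j$, then $\mu_{jk}(G_UF_U)=\mu_{jk}(G_U)F_U$. If $\max U=k$, then $G_U$ has degree zero in block $k$. In that case $\mu_{jk}(G_UF_U)$ equals $G_UF_{U\setminus k}$ if $j\in U$, and is zero if $j\notin U$. Applying $\mu_{jk}$ to the identity therefore expresses $F_{V\setminus k}$ in terms of the $F_{U'}$ with $U'\subsetneq V\setminus k$. This contradicts the induction hypothesis.
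\end{proof}

Combining these results gives the main theorem.

\begin{MainThm}
Over any field, the polynomials $F_V$, for $V\subseteq A$ with $|V|\ge 4$, form a minimal generating set of $P_n$.
\end{MainThm}

\begin{proof}
Each $F_V$ lies in $P_n$ by \eqref{eq:increasing} and Corollary \ref{cor:det}. By Lemma \ref{lem:cycles} and Propositions \ref{prop:several} and \ref{prop:one}, every $V$-determinant lies in $N_V+(F_V)$. By induction on $|V|$, it lies in the ideal generated by the $F_U$ with $U\subseteq V$. So the $F_V$ generate $P_n$ by Corollary \ref{cor:det}. They do so minimally by Proposition \ref{prop:minimal}.
\end{proof}

\section{The cubic equations}\label{sec:cubics}

We now compare $I_n$ with $P_n$. By Theorem \ref{thm:main} and \eqref{eq:deg}, the generators of $P_n$ have degree at most one in block $1$ and at most two in every block. This bound drives the following argument.

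\subsection{Degrees in which the cubics suffice}

\begin{prop}\label{prop:suffice}
If $\dd=(d_1,\dots,d_k)$ satisfies $d_1\ge1$ and $d_2,\dots,d_k\ge2$, then $(P_k)_\dd=(I_k)_\dd$.
\end{prop}

\begin{proof}
We use induction on $k$; both sides vanish for $k=1$. Let $\dd'=(d_1,\dots,d_{k-1})$, so that $(P_{k-1})_{\dd'}\subseteq I_k$ by induction. By Theorem \ref{thm:main}, $(P_k)_\dd$ is spanned by multiples of elements of $(P_k)_{(\dd',2)}$. So we may assume $d_k=2$. Put $y_i=x_{ik}$ and let
\[
G=\sum_{u\le v<k}g_{uv}y_uy_v\in P_k,\qquad g_{uv}\in(R_{k-1})_{\dd'}.
\]
Modulo $I_k$, we are free to change each $g_{uv}$ by an element of $(P_{k-1})_{\dd'}$. We have
\[
\sum_{u\le v}\frac{\varphi(g_{uv})}{(p_k-p_u)(p_k-p_v)}=0,
\]
and the numerators do not involve $p_k$. The double poles in $p_k$ show that $g_{uu}\in P_{k-1}$, so we may take $g_{uu}=0$. If all $g_{uv}$ lie in $P_{k-1}$, we are done. Otherwise let $j$ be maximal such that some $g_{uj}\notin P_{k-1}$.

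The residue at $p_k=p_j$ gives $\sum_{u<j}\varphi(g_{uj})/(p_j-p_u)=0$. This sum has at least two nonzero terms, so $j\ge1$ and
\[
\sum_{u<j}g_{uj}x_{uj}\in P_{k-1}.
\]
This element has degree $d_j+1$ in block $j$, which exceeds the degree in that block of every generator of $P_{k-1}$. Hence it equals $\sum_u g'_ux_{uj}$ with $g'_u\in(P_{k-1})_{\dd'}$. Replacing $g_{uj}$ by $g_{uj}-g'_u$, we may assume that $\sum_ug_{uj}x_{uj}=0$ in $R_{k-1}$. By exactness of the Koszul complex,
\[
\sum_{u<j}g_{uj}y_u=\sum_{u<v<j}q_{uv}(x_{vj}y_u-x_{uj}y_v)
\]
for some $q_{uv}\in(R_{k-1})_{\dd'-\ee_j}$. By \eqref{eq:cubic}, subtracting $\sum q_{uv}F_{\{u,v,j,k\}}$ from $G$ removes all the $g_{uj}$ and introduces only smaller indices. Repeating this step proves that $G\in I_k$.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem \ref{thm:cubics}]
Suppose there is no $j$ as in the statement. The space $(P_n)_\dd$ is spanned by monomial multiples of the $F_V$. If such a multiple has $\max V=k$, then $d_k\ge2$, and hence $d_2,\dots,d_k\ge2$. The multiple is divisible by an element of $(P_k)_{(d_1,\dots,d_k)}$, so it lies in $I_n$ by Proposition \ref{prop:suffice}.

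Conversely, suppose $2\le j<n$ and $d_j=1<d_k$, where $k=j+1$. Define an $R_j$-linear map $\nu:R_n\to R_j$ in three stages. First, in each block $l>k$, set $x_{bl}=1$ and all other variables to zero. Next, take the coefficient of $x_{jk}^{d_k-1}$. Finally, substitute $x_{ik}\mapsto x_{ij}$ for $i<j$.

We claim that $\nu\bigl((I_n)_\dd\bigr)\subseteq P_{j-1}R_j$. Consider a product $HF_U$ of degree $\dd$ with $|U|=4$. Since $d_j=1$, we have $\max U\ne j$.
\begin{itemize}
\item If $\max U<j$, the claim follows from linearity.
\item If $\max U>k$, the first stage kills $F_U$, since every monomial of \eqref{eq:cubic} contains two different variables of the last block.
\item If $\max U=k$, then $H$ has degree $d_k-2$ in block $k$, and $F_U$ has degree at most one in $x_{jk}$. So $\nu(HF_U)$ is a multiple of $\mu_{jk}(F_U)$. This is zero, by \eqref{eq:mu} if $j\in U$ and trivially otherwise.
\end{itemize}

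Now take $V=\{b,c,j-1,j,k\}$, and choose a monomial $M\in R_{j-1}$ such that
\[
G=M\,F_V\,x_{jk}^{d_k-2}\prod_{l>k}x_{bl}^{d_l}
\]
has degree $\dd$. Then $G\in P_n$, and $\nu(G)=MF_{V\setminus k}$ by \eqref{eq:mu}. As a polynomial in block $j$, this has the monomial $Mx_{c,j-1}\notin P_{j-1}$ among its coefficients. Thus $\nu(G)\notin P_{j-1}R_j$, and so $G\notin I_n$.
\end{proof}

\begin{corollary}
Let $\mathfrak b$ be the irrelevant ideal of $R_n$. Then $P_n=I_n:\mathfrak b^2$. The homogeneous ideal of the log canonical embedding of $\Mbar_{0,n+3}$ is generated by the Segre quadrics and by lifts of the multiples of degree $(2,\dots,2)$ of the Monin--Rana cubics.
\end{corollary}

\begin{proof}
Theorem \ref{thm:cubics} gives $\mathfrak b^2P_n\subseteq I_n$, and $P_n$ is a prime ideal not containing $\mathfrak b$. It also gives $(P_n)_{(m,\dots,m)}=(I_n)_{(m,\dots,m)}$ for all $m\ge1$. The second statement follows, since each cubic has degree at most $(2,\dots,2)$ and no multiple of degree $(1,\dots,1)$.
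\end{proof}

\begin{remark}[Gr\"obner bases are larger]
In \cite[Conjecture 4.3]{MR}, the count in (B) is also proposed for a minimal Gr\"obner basis. For $n\ge5$ this fails for every term order.

Fix $k$, and multiply the cubics with $\max V=k$ by the variables of the blocks before $k$. These products are linearly independent. Indeed, for a relation of degree $2\ee_j+2\ee_k$, inspect the coefficients of $y_uy_v$ in \eqref{eq:cubic}. For a relation of degree $\ee_i+\ee_j+2\ee_k$ with $i<j$, inspect first the coefficient of $y_j$ and then those of $y_uy_v$.

On the other hand, these cubics contribute $\binom{k+1}{3}$ monomials to $\ini(P_n)$, each divisible by one of the $\binom{k+1}{2}$ monomials $y_uy_v$ with $u\ne v$. For $k\ge5$ two of them share this factor, so the corresponding products of monomials are not independent. Hence $\ini(P_n)$ has more quartic generators than $P_n$. For the lexicographic order with $x_b>x_c>y_b>\cdots$ in Example \ref{ex:six}, this happens already for $n=3$, since $x_bz_bz_c$ and $y_bz_bz_c$ are both initial monomials.
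\end{remark}

\section{The slope variety}\label{sec:slope}

We keep the notation of Subsection \ref{sec:slopebackground}. Any $|V|-1$ forms $\ell_{uvw}$ with indices in $V$ have determinant in $Q_n$, by the argument that begins the proof of Corollary \ref{cor:det}.

\subsection{A degeneration and the Hilbert series}

Give block $j$ the weight $j$, and give $x_{bc}$ the weight $0$. Let $\ini_{\mathrm{wt}}(Q_n)$ be the ideal of forms of highest weight of elements of $Q_n$. The following relates the slope variety to $\Mbar_{0,n+3}$; a different relation, through Hadamard ratios, appears in \cite{KVY}.

\begin{prop}\label{prop:degen}
We have $\ini_{\mathrm{wt}}(Q_n)=P_nR'_n$.
\end{prop}

\begin{proof}
For $u,v<j$ we have $\ell_{ujv}=[j;u,v]+x_{uv}(p_u-p_v)$, and $x_{uv}$ has weight less than $j$. So every nonzero $V$-determinant is the form of highest weight of an element of $Q_n$. By Corollary \ref{cor:det}, $P_nR_n'\subseteq\ini_{\mathrm{wt}}(Q_n)$. Both quotients have dimension $2n+1$ and the smaller ideal is prime, so the ideals are equal.
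\end{proof}

In particular, each $F_V$ is, up to sign, the form of highest weight of one of Martin's wheel polynomials.

\begin{proof}[Proof of Theorem \ref{thm:ring}(3)]
Passing to $\ini_{\mathrm{wt}}$ preserves the Hilbert series. Apply Theorem \ref{thm:martin} and Proposition \ref{prop:degen}, and multiply by $1-t$ to remove the free variable $x_{bc}$.
\end{proof}

Since the Hilbert series does not depend on the field, the graded pieces of $\ZZ[x_{ij}]/(F_V)$ are free abelian groups. Hence the $F_V$ also generate the kernel of $\varphi$ over $\ZZ$.

\subsection{Cubic generators for the slope variety}

The rows $\ell_{uvw}$ have more symmetry than the rows $[j;u,v]$, and outside characteristic two this makes the generators of higher degree unnecessary.

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Take the forms $\ell_{uvw}$ as rows, put $\edge{u,u'}{v}=\ell_{vuu'}$, and define $V$-determinants and $N_V$ as before. Lemma \ref{lem:vanish} holds with the same proof. We have
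\[
\ell_{vuu'}-\ell_{v'uu'}=\ell_{vv'u'}-\ell_{vv'u},
\]
and the two cases in the proof of Lemma \ref{lem:base} dispose of the two terms on the right. So Lemma \ref{lem:base} and Corollary \ref{cor:flip} now hold with no hypothesis on the order of the vertices.

\textbf{Case 1.} Suppose the characteristic is not $2$. Let $\tau=\tau(v;u_1,\dots,u_m)$ with $m\ge4$ and vertex set $V$. Apply Lemma \ref{lem:base} to the path $u_2,\dots,u_m$, with $v'=u_1$. The two remaining rows are $\ell_{vu_1u_2}=-\ell_{u_1vu_2}$ and $\ell_{vu_mu_1}=-\ell_{u_1u_mv}$, so
\[
\tau(v;u_1,u_2,\dots,u_m)\equiv\tau(u_1;v,u_2,\dots,u_m).
\]
In the same way $v$ may be exchanged with any $u_s$. Thus $\tau$ is symmetric in all of its arguments modulo $N_V$.

On the other hand, Corollary \ref{cor:flip} allows us to replace $\ell_{vu_1u_2}\wedge\ell_{vu_2u_3}\wedge\ell_{vu_3u_4}$ by
\[
-\ell_{vu_4u_2}\wedge\ell_{vu_2u_3}\wedge\ell_{vu_3u_1}=-\ell_{vu_1u_3}\wedge\ell_{vu_3u_2}\wedge\ell_{vu_2u_4}.
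\]
So exchanging $u_2$ and $u_3$ changes the sign of $\tau$ modulo $N_V$. It follows that $2\tau\in N_V$, and hence $\tau\in N_V$. The generators of $N_V$ lie in the slope ideals of smaller sets of points. By Theorem \ref{thm:martin} and induction on the number of points, the cubics generate $Q_n$.

\textbf{Case 2.} Suppose the characteristic is $2$. Setting to zero all variables with an index outside a fixed set of five points kills every cubic not supported on that set. So it is enough to treat $n=3$. Let $\tau_i$ be the cubic on $A\setminus i$. Then
\[
\sum_{i\in A}\sum_{j\ne i}x_{ij}\,\tau_i=0 .
\]
Indeed, each monomial here is a tree on five vertices obtained by attaching a leaf to a path on four vertices, and every such tree arises in exactly two ways. So the products of the five cubics with the ten variables span a space of dimension at most $49$.

By Theorem \ref{thm:martin}, the Hilbert series of $R_3'/Q_3$ is
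\[
\frac{1+3t+6t^2+5t^3}{(1-t)^7}=\frac{1-5t^3+9t^5-5t^6}{(1-t)^{10}} .
\]
Hence $Q_3$ has dimension $50$ in degree four, and the cubics do not generate it.
\end{proof}

\end{document}
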